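# An index bound for translators with a constant linear in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every complete translator $\Sigma^m\to\mathbb R^{m+1}$ the space of weighted $L^2$ harmonic one-forms has dimension at most $(3m-2)\operatorname{Ind}(\Sigma)$, with smaller constants when $m\le 8$. The estimate of Impera and Rimoldi has the constant $m(m+1)/2$, contains the nullity, and assumes bounded curvature.

## 1. Introduction

A *translator* is a complete, connected, two-sided immersion $x:\Sigma^m\to\mathbb R^{m+1}$ without boundary, $m\ge2$, satisfying $H=\langle\nu,V\rangle$ for a fixed unit vector $V$. Here $D_X\nu=-AX$ and $H=\operatorname{tr}A$. Put
$$z=\langle x,V\rangle,\qquad d\mu=e^z\,d\mathrm{vol},\qquad \operatorname{div}_\mu X=e^{-z}\operatorname{div}(e^zX).$$
The weighted index $\operatorname{Ind}$ is the supremum of the dimensions of subspaces of $C_c^\infty(\Sigma)$ on which
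$$Q(u)=\int_\Sigma(|\nabla u|^2-|A|^2u^2)\,d\mu$$
is negative definite. The nullity $\operatorname{Null}$ is the dimension of the space of Jacobi fields in $L^2(\mu)$. Identifying one-forms with vector fields, let
$$\mathcal H=\{\omega\in L^2(\mu): d\omega=0,\ \operatorname{div}_\mu\omega=0\}.$$
These are $\operatorname{Ind}_f$, $\operatorname{Null}_f$ and $\mathcal H^1_f$ in the notation of [IR1], where $f=-z$.

### Previous results

For translators with $|A|\in L^\infty$, Impera and Rimoldi [IR1] proved
$$\dim\mathcal H\le \tfrac{m(m+1)}2(\operatorname{Ind}+\operatorname{Null}).$$
If in addition the principal curvatures are distinct at some point, they proved
$$\dim\mathcal H\le \tfrac{m(m+1)}2\operatorname{Ind}+2m-1.$$
For surfaces of genus $g$ with bounded curvature they deduced $\operatorname{Ind}\ge\frac23g-1$. To my knowledge these are the best quantitative bounds known for translators.

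In [IR2] the same authors showed that $\dim\mathcal H\ge\dim H^1_c(\Sigma)$ without the half-space hypothesis of [IR1]. Stable translators are treated in [KS, IR2]. For $m=2$, [AS] states that a translator of finite index is homeomorphic to a plane or a cylinder; we do not use this.

The method goes back to Ros [R], Savo [S] and C. Li [CL]. Even for minimal hypersurfaces, the best coefficient of the index that I know of in general dimension is $m(m+1)/2$; see J. Li [JL]. For embedded minimal hypersurfaces of finite total curvature it has been lowered to $3$ in $\mathbb R^4$ by Chodosh and Gianocca [CG], who also classified index one in all dimensions, and to $7$ in $\mathbb R^8$ by J. Li [JL].

### New results

Define
$$c_2=1,\qquad c_3=c_4=3,\qquad c_5=\dots=c_8=7,\qquad c_n=2n-2\quad(n\ge9),$$
and set $C_m=m+c_m$. Then $C_m\le 3m-2$ for all $m\ge 2$.

**Theorem 1.** *Every translator $\Sigma^m\to\mathbb R^{m+1}$ satisfies*
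$$\dim\mathcal H\le C_m\operatorname{Ind}(\Sigma).$$

**Corollary 2.** *Every translator satisfies $\operatorname{Ind}(\Sigma)\ge \dim H^1_c(\Sigma)/C_m$. In particular, a translator with $r$ ends has index at least $(r-1)/(3m-2)$. If $\Sigma$ is diffeomorphic to a closed manifold $\bar\Sigma$ with $r$ points removed, then*
$$\operatorname{Ind}(\Sigma)\ge\frac{b_1(\bar\Sigma)+r-1}{C_m}.$$

In every dimension, Theorem 1 removes from [IR1] the curvature bound, the nullity, the hypothesis on principal curvatures and the additive term. For every $m\ge4$ it also lowers the constant, whose growth becomes linear instead of quadratic. I do not claim that $C_m$ is optimal.

| $m$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | $\ge9$ |
|---|---|---|---|---|---|---|---|---|
| [IR1] | 3 | 6 | 10 | 15 | 21 | 28 | 36 | $m(m+1)/2$ |
| $C_m$ | 3 | 6 | 7 | 12 | 13 | 14 | 15 | $3m-2$ |

As in [S, CL, IR1], the test functions are the components of $\nu\wedge\omega$. Chodosh and Gianocca [CG] found that on a minimal hypersurface these satisfy an extra identity involving four-forms, related to Thorpe's trick. On a translator, the part of this identity orthogonal to $V$ survives.

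There are two main new ingredients. Proposition 3 turns the four-form identity into a bound linear in the dimension, for any value of the index. Lemma 7 provides a deformation of the test functions that eliminates the nullity.

## 2. An index bound for quadratic forms

Give $\Lambda^2\mathbb R^n$ the inner product for which the $e_i\wedge e_j$, $i<j$, are orthonormal, and denote this basis by $(E_a)$. Let $K$ be a real vector space of finite dimension $k\ge1$. For a symmetric bilinear form $q$ on $K\otimes\Lambda^2\mathbb R^n$, let $\operatorname{ind}q$ be its number of negative eigenvalues, and put
$$\tau(v)=\sum_a q(v\otimes E_a,v\otimes E_a),\qquad 
\beta(v)=\sum_{a,b}q(v\otimes E_a,v\otimes E_b)\,E_a\wedge E_b\in\Lambda^4\mathbb R^n .$$

**Proposition 3.** *For $n\ge 2$ there is $\delta=\delta(n,k)>0$ with the following property. If $\tau(v)<0$ and $|\beta(v)|\le\delta|\tau(v)|$ for all $v\neq0$, then $k\le c_n\operatorname{ind}q$.*

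### The case $n\le 8$

This is the fixed-pairing argument of [CG, JL]. Embed $\mathbb R^n$ isometrically in the algebra $\mathbb C$, $\mathbb H$ or $\mathbb O$ of dimension $c_n+1$. Define a linear map $T$ on $\Lambda^2\mathbb R^n$ by $T(a\wedge b)=\operatorname{Im}(\bar ab)$. Then $|T(a\wedge b)|=|a\wedge b|$.

By polarization, the four-tensor $\langle T(a\wedge b),T(c\wedge d)\rangle-\langle a\wedge b,c\wedge d\rangle$ vanishes when $a=c$. It is therefore a four-form $\phi$. If $T_1,\dots,T_{c_n}\in\Lambda^2\mathbb R^n$ are the components of $T$ and $\delta|\phi|<1$, then
$$\sum_i q(v\otimes T_i,v\otimes T_i)=\tau(v)+\langle\phi,\beta(v)\rangle<0\qquad(v\ne0).$$
Now $q\ge0$ on a subspace of codimension $\operatorname{ind}q$. If $k>c_n\operatorname{ind}q$, some $v\neq0$ has all $v\otimes T_i$ in that subspace, a contradiction.

### The general case

For $t=(t_\alpha)$ and $u=(u_\alpha)$ in $\mathbb R^k\otimes\Lambda^2\mathbb R^n$, put
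$$N=\sum_\alpha t_\alpha\otimes u_\alpha\in\operatorname{End}(\Lambda^2\mathbb R^n),\qquad 
B(t,u)=\sum_{\alpha,\gamma}\langle t_\alpha\wedge t_\gamma,u_\alpha\wedge u_\gamma\rangle .$$
Thus $\operatorname{tr}N=\langle t,u\rangle$. Below, $|\cdot|$ is the Hilbert–Schmidt norm.

**Lemma 4.** *Let $n\ge4$. Then*
$$B(t,u)\ge(n-3)\Big(\frac{\langle t,u\rangle^2}{n-1}-|N|^2\Big).$$
*If $\langle t,u\rangle=0$, then also $B(t,u)\le(n-3)|N|^2$.*

*Proof.* Identify $e_i\wedge e_j$ with the matrix $e_ie_j^T-e_je_i^T$. For bivectors $a,b,c,d$,
$$\langle a\wedge b,c\wedge d\rangle=\langle a,c\rangle\langle b,d\rangle+\langle a,d\rangle\langle b,c\rangle-\operatorname{tr}(acbd).$$
For decomposable bivectors this is the expansion of a $4\times4$ determinant into $4+4+16$ terms, and the general case follows by linearity. Let $R:\operatorname{End}(\Lambda^2\mathbb R^n)\to\operatorname{End}(\mathbb R^n)$ be the contraction $R(\xi\otimes\zeta)=-\xi\zeta$. Then $B(t,u)$ is the value at $N$ of the quadratic form
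$$\mathcal B(N)=(\operatorname{tr}N)^2+\operatorname{tr}(N^2)-\operatorname{tr}\big((RN)^2\big).$$

Directly from the definition,
$$R(N^T)=(RN)^T,\qquad \operatorname{tr}RN=2\operatorname{tr}N,\qquad R(\mathrm{Id})=(n-1)1_n .$$
Also $R^*(e_ie_j^T)=\sum_l(e_i\wedge e_l)\otimes(e_j\wedge e_l)$, which gives
$$RR^*M=(n-2)M+(\operatorname{tr}M)1_n.$$
Hence $|RN|^2\le(n-2)|N|^2$ whenever $\operatorname{tr}N=0$.

Write $N=s\,\mathrm{Id}+N_++N_-$, with $N_+$ symmetric and traceless and $N_-$ skew. The three summands are orthogonal both for the inner product and for $\mathcal B$. We have $\mathcal B(N_\pm)=\pm(|N_\pm|^2-|RN_\pm|^2)$. Since $n\ge4$, it follows that
$$|\mathcal B(N_\pm)|\le(n-3)|N_\pm|^2.$$
This proves the second assertion.

With $d=\binom n2$ we have $\mathcal B(\mathrm{Id})=d^2+d-n(n-1)^2=d\binom{n-2}2$ and $\operatorname{tr}N=sd$. Therefore
$$\mathcal B(N)+(n-3)|N|^2\ge s^2d\Big(\binom{n-2}2+n-3\Big)=\frac{n-3}{n-1}(\operatorname{tr}N)^2.\qquad\square$$

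We now show that $k\le(2n-2)\operatorname{ind}q$ for every $n\ge4$. This will finish the proof of Proposition 3.

**Step 1: normalization.** The hypotheses involve no inner product on $K$. We choose one by the usual isotropic-position argument (compare [Le]).

Identify $K$ with $\mathbb R^k$. For $g\in SL_k(\mathbb R)$ put $q_g=(g\otimes1)^Tq(g\otimes1)$. Since $\tau$ is negative definite, the trace norm satisfies
$$\|q_g\|_1\ge-\operatorname{tr}q_g\ge c|g|^2$$
for some $c>0$. So it attains a minimum on $SL_k(\mathbb R)$. After changing the basis of $K$, the minimum is at $g=1$.

Write $q=\sum_j\lambda_j\,u^j\otimes u^j$ with $(u^j)$ orthonormal, and set
$$\rho_{\alpha\gamma}=\sum_j|\lambda_j|\langle u^j_\alpha,u^j_\gamma\rangle.$$
The triangle inequality gives
$$\operatorname{tr}(g^T\rho g)\ge\|q_g\|_1\ge\|q\|_1=\operatorname{tr}\rho\qquad(g\in SL_k(\mathbb R)).$$
Differentiating at $g=1$ shows that $\rho$ is a multiple of the identity. After rescaling $q$,
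$$\sum_j|\lambda_j|\langle u^j_\alpha,u^j_\gamma\rangle=\delta_{\alpha\gamma}.\tag{1}$$
In particular $\sum|\lambda_j|=k$. Since $\sum\lambda_j=\operatorname{tr}q<0$,
$$k<2\sum_{\lambda_i<0}|\lambda_i|.\tag{2}$$
By (1), $|\tau(v)|\le|v|^2$, and so $|\beta(v)|\le\delta|v|^2$. By polarization, the symmetric coefficients $\beta_{\alpha\gamma}=\sum_j\lambda_j\,u^j_\alpha\wedge u^j_\gamma$ of $\beta$ satisfy $|\beta_{\alpha\gamma}|\le\delta$.

**Step 2: a bound on each negative eigenvalue.** Fix $i$ with $\lambda_i<0$. Put $t=u^i$ and $N_j=\sum_\alpha t_\alpha\otimes u^j_\alpha$. Then $\langle t,u^j\rangle=\delta_{ij}$, and (1) gives
$$\sum_j|\lambda_j||N_j|^2=\sum_{\alpha,\gamma}\langle t_\alpha,t_\gamma\rangle\delta_{\alpha\gamma}=1.$$
Use the lower bound of Lemma 4 when $\lambda_j<0$, and the upper bound when $\lambda_j>0$. For a constant $C=C(n,k)$ we obtain
$$-C\delta\le\sum_{\alpha,\gamma}\langle t_\alpha\wedge t_\gamma,\beta_{\alpha\gamma}\rangle=\sum_j\lambda_jB(t,u^j)\le(n-3)\Big(1-\frac{|\lambda_i|}{n-1}\Big).$$
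Thus $|\lambda_i|\le(n-1)(1+C\delta)$. By (2),
$$k<(1+C\delta)(2n-2)\operatorname{ind}q.$$
If $C\delta\le1/k$, this rules out $(2n-2)\operatorname{ind}q\le k-1$. Proposition 3 follows. $\square$

## 3. Analytic preliminaries

Integrals and $L^2$ norms are taken with respect to $\mu$ unless stated otherwise. Let $P$ be the orthogonal projection onto $V^\perp$, extended multiplicatively to the exterior algebra. Put
$$y=Px,\qquad Y=\nabla z=V-H\nu,\qquad \Delta_\mu=\operatorname{div}_\mu\nabla,\qquad L=-\Delta_\mu-|A|^2.$$
The translator equation gives
$$\Delta_\mu y=0,\qquad \operatorname{div}_\mu Y=1,\qquad\nabla Y=HA,\qquad \operatorname{div}A=\nabla H=-AY.$$
For compactly supported Lipschitz $\varphi$ we have $\int\varphi^2=-2\int\varphi\langle\nabla\varphi,Y\rangle$. This gives the Poincaré inequality of [IR2]:
$$\|\varphi\|\le2\|\nabla\varphi\|.\tag{3}$$
By elliptic regularity, $\Sigma$ and the elements of $\mathcal H$ are real analytic.

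Fix $o\in\Sigma$ and translate so that $x(o)=0$. Let $B_j$ be the intrinsic ball of radius $j\ge1$ about $o$. Choose $\eta_j\in C_c^\infty(B_{3j})$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B_j$, and $|\nabla\eta_j|\le1/j$. Then $|x|\le\operatorname{dist}(o,\cdot)$ and
$$(1+\operatorname{dist}(o,\cdot))\,|\nabla\eta_j|\le4\cdot\mathbf 1_{\Sigma\setminus B_j}.\tag{4}$$

Theorem 1 is trivial if the index is infinite, so assume that $I=\operatorname{Ind}(\Sigma)<\infty$. Choose $\varphi_1,\dots,\varphi_I\in C_c^\infty$ with $Q(\varphi_i,\varphi_j)=-\delta_{ij}$. Define a bounded linear map $\ell:L^2(\mu)\to\mathbb R^I$ by $\ell_i(u)=\int uL\varphi_i$.

For $u\in C_c^\infty$, the function $u+\sum\ell_i(u)\varphi_i$ is $Q$-orthogonal to every $\varphi_j$. By the definition of $I$,
$$Q_+(u):=Q(u)+|\ell(u)|^2=Q\Big(u+\sum\ell_i(u)\varphi_i\Big)\ge0.\tag{5}$$
By approximation, (5) also holds for compactly supported Lipschitz functions.

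Call a smooth $u\in L^2(\mu)$ *admissible* if $(\eta_ju)$ is Cauchy for the seminorm $Q_+^{1/2}$. The admissible functions form a vector space containing $C_c^\infty$. On this space the limit
$$Q(u,v):=\lim_jQ(\eta_ju,\eta_jv)$$
exists, and $Q_+\ge0$ still holds. If $v\in C_c^\infty$, then $Q(u,v)=\int vLu$. We record two consequences.

* **(Q1)** $Q$ has index at most $I$ on the admissible functions.
* **(Q2)** If $u$ is admissible and $\ell(u)=0$, then $Q(u)\ge0$, and equality implies $Lu=0$.

The equality statement follows from the Cauchy–Schwarz inequality for $Q_+$.

For vector-valued maps, $L$, $\ell$ and admissibility are understood componentwise. Let $F=\sum F_aE_a$ and $F'=\sum F'_aE_a$ in a constant basis, and let $b$ be a constant symmetric bilinear map. Put
$$Q_b(F,F')=\sum_{a,c}Q(F_a,F'_c)\,b(E_a,E_c),\qquad Q_b(F)=Q_b(F,F).$$
We write $Q$ when $b$ is the inner product, and $Q_\wedge$ when $b$ is the wedge product of bivectors. For smooth $F$ and $\varphi\in C_c^\infty$, integration by parts gives
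$$Q_b(\varphi F)=\int|\nabla\varphi|^2b(F,F)+\varphi^2b(F,LF).\tag{6}$$

## 4. The test bivector

For $\omega\in\mathcal H$ define
$$\Psi=\nu\wedge\omega\in\Lambda^2\mathbb R^{m+1},\qquad W=\iota_V\Psi\in V^\perp,\qquad \Theta=P\Psi\in\Lambda^2V^\perp.$$
Then $\Psi=V\wedge W+\Theta$ is an orthogonal decomposition, and $\Theta\wedge\Theta=0$. All three maps depend linearly on $\omega$, and we add a subscript $\omega$ when needed.

Let $(e_k)$ be a local orthonormal tangent frame. We identify forms on $\Sigma$ with tangential multivectors, so that $d=\sum e_k\wedge\nabla_k$.

**Lemma 5.** $\ \sum_ke_k\wedge D_k\Psi=0\ $ *and* $\ L\Psi=-2\,d(A\omega)$.

*Proof.* The tensor $S=\nabla\omega$ is symmetric, and
$$D_k\Psi=-Ae_k\wedge\omega+\nu\wedge Se_k.\tag{7}$$
The first identity follows from the symmetry of $A$ and $S$.

Since $\operatorname{tr}S=-\langle\omega,Y\rangle$ and $\operatorname{Ric}=HA-A^2$,
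$$\operatorname{div}S=\nabla\operatorname{tr}S+\operatorname{Ric}\omega=-SY-A^2\omega.$$
Differentiating (7) and adding $D_Y\Psi$ gives
$$\Delta_\mu\Psi=-(\operatorname{div}A+AY)\wedge\omega-|A|^2\Psi-2\sum_k Ae_k\wedge Se_k+\nu\wedge(A^2\omega+\operatorname{div}S+SY).$$
The first and last terms vanish, so $L\Psi=2\sum Ae_k\wedge Se_k$. By the Codazzi equation,
$$d(A\omega)=\sum_k e_k\wedge ASe_k=\sum_k Se_k\wedge Ae_k.\qquad\square$$

The next lemma takes the place of the hypothesis $|A|\in L^\infty$. Let $\Psi_a$ be the components of $\Psi$ in a constant orthonormal basis, and put $J_{ac}=\Psi_a\nabla\Psi_c-\Psi_c\nabla\Psi_a$.

**Lemma 6.**

1. *$\Psi$ is admissible, and $Q(W)+Q(\Theta)=0$.*
2. *Each $J_{ac}$ lies in $L^1(\mu)$, and so does $\omega\wedge A\omega$. If $I=0$, then every $J_{ac}$ vanishes.*
3. *$Q_\wedge(\Theta)=0$.*

*Proof.* (1) By Lemma 5, $L\Psi$ is tangential, so $\langle\Psi,L\Psi\rangle=0$. By (6),
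$$Q(\varphi\Psi)=\int|\nabla\varphi|^2|\omega|^2\qquad(\varphi\in C_c^\infty).$$
Taking $\varphi=\eta_i-\eta_j$ shows that $\sum_aQ_+((\eta_i-\eta_j)\Psi_a)\to0$. Each summand is nonnegative, so $\Psi$ is admissible. Taking $\varphi=\eta_j$ gives $Q(W)+Q(\Theta)=Q(\Psi)=0$.

(2) Put $G=|D\Psi|^2-|\nabla|\Psi||^2\ge0$, which is defined almost everywhere. By (5),
$$\int\eta_j^2G=Q(\eta_j\Psi)-Q(\eta_j|\Psi|)\le j^{-2}\|\omega\|^2+\big|\ell(\eta_j|\omega|)\big|^2.$$
Hence $G\in L^1(\mu)$, and $G=0$ if $I=0$.

Lagrange's identity gives $\sum_{a<c}|J_{ac}|^2=|\omega|^2G$. By (7) and Kato's inequality, $G\ge\sum_k|Ae_k\wedge\omega|^2$. Therefore $|\omega\wedge A\omega|^2\le|\omega|^2G$. Since $|\omega|\sqrt G\in L^1(\mu)$, the assertions follow.

(3) Let $\Omega$ be a constant skew matrix. The field $\Omega\nu$ is tangent, and $\operatorname{div}(\Omega\nu)=-\sum\langle\Omega Ae_k,e_k\rangle=0$. Hence $\int\nu\wedge\nabla\varphi\,d\mathrm{vol}=0$ for all $\varphi\in C_c^\infty$.

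Let $\gamma$ be a compactly supported two-form on $\Sigma$, written as $\sum\gamma_aE_a$ in a constant basis of $\Lambda^2\mathbb R^{m+1}$. Since $\nu\wedge(D_k\gamma-\nabla_k\gamma)=0$,
$$\int\nu\wedge d\gamma\,d\mathrm{vol}=\sum_a\int\nu\wedge\nabla\gamma_a\wedge E_a\,d\mathrm{vol}=0.$$
Take $\gamma=\eta_j^2e^z\,\omega\wedge A\omega$ and apply $P$. The term coming from the derivative of $e^z$ disappears, because $P(\nu\wedge Y)=P(\nu\wedge V)=0$. Using (6) and Lemma 5, we get
$$Q_\wedge(\eta_j\Theta)=-2P\int\eta_j^2\,\nu\wedge\omega\wedge d(A\omega)\,d\mu=-2P\int\nu\wedge d(\eta_j^2)\wedge\omega\wedge A\omega\,d\mu.$$
The right side tends to zero by part (2). $\square$

**Lemma 7.** *Suppose that $LW=0$, and put $\chi=y\wedge W$. For every constant symmetric bilinear map $b$ on $\Lambda^2V^\perp$,*
$$\lim_{j\to\infty}Q_b(\Theta,\eta_j\chi)=\int b(\Theta,\Theta).$$
*In particular, $Q(\Theta,\eta_j\chi)\to\|\Theta\|^2$ and $Q_\wedge(\Theta,\eta_j\chi)\to0$.*

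*Proof.* Contracting the first identity of Lemma 5 with $V$ gives $\sum e_k\wedge D_kW=D_Y\Psi$. Since $\Delta_\mu y=0$ and $LW=0$,
$$L\chi=-2\sum_k Pe_k\wedge D_kW=-2D_Y\Theta.$$
Green's identity gives
$$Q_b(\Theta,\eta_j\chi)=\int\eta_j\,b(L\Theta,\chi)=\int\eta_j\,b(\Theta,L\chi)+\int\sum_k(D_k\eta_j)\big[b(D_k\Theta,\chi)-b(\Theta,D_k\chi)\big].$$

The bracket is a linear combination, with constant coefficients, of terms $y_i\langle J_{ac},e_k\rangle$ and $\Psi_a\Psi_cD_ky_i$. By (4), the last integral is bounded in norm by
$$C\int_{\Sigma\setminus B_j}\Big(|\omega|^2+\sum_{a,c}|J_{ac}|\Big).$$
This tends to zero by Lemma 6(2). Finally, since $\operatorname{div}_\mu Y=1$,
$$\int\eta_j\,b(\Theta,L\chi)=-\int\eta_jD_Y\big(b(\Theta,\Theta)\big)=\int(\eta_j+D_Y\eta_j)\,b(\Theta,\Theta)\longrightarrow\int b(\Theta,\Theta).\qquad\square$$

## 5. Proof of Theorem 1

### Case A: the map $\omega\mapsto\Theta_\omega$ is injective on $\mathcal H$

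Let $K\subset\mathcal H$ be any finite-dimensional subspace, and put
$$K_1=\{\omega\in K:\ell(W_\omega)=0\}.$$
Since $W_\omega$ has $m$ components, $\dim K\le mI+\dim K_1$. It suffices to prove that $\dim K_1\le c_mI$, and we may assume $K_1\ne0$.

By (Q2), the quadratic form $p(\omega)=Q(W_\omega)$ is positive semidefinite on $K_1$. Let $K_0$ be its kernel and write $K_1=K_0\oplus K'$. Again by (Q2), $LW_{\omega_0}=0$ for every $\omega_0\in K_0$.

For $s>0$, $j\in\mathbb N$ and $\omega=\omega_0+\omega'\in K_0\oplus K'$, define
$$F_\omega=\Theta_{\omega'+\omega_0/s}-\tfrac s2\,\eta_j\chi_{\omega_0}.$$
This is an admissible map into $\Lambda^2V^\perp$ that depends linearly on $\omega$. For $b$ the inner product or the wedge product,
$$Q_b(F_\omega)=Q_b(\Theta_{\omega'+\omega_0/s})-Q_b(\Theta_{\omega_0},\eta_j\chi_{\omega_0})-s\,Q_b(\Theta_{\omega'},\eta_j\chi_{\omega_0})+\tfrac{s^2}4Q_b(\eta_j\chi_{\omega_0}).$$
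By Lemma 6, the first term equals $-p(\omega'+\omega_0/s)=-p(\omega')$ for the inner product, and $0$ for the wedge product.

Let first $s\to0$ and then $j\to\infty$. Lemma 7 gives
$$Q(F_\omega)\longrightarrow-p(\omega')-\|\Theta_{\omega_0}\|^2,\qquad Q_\wedge(F_\omega)\longrightarrow0.\tag{8}$$
These are limits of quadratic maps on a finite-dimensional space, so they are uniform on its unit sphere. The first limit is negative definite by the assumption of Case A.

Define a symmetric bilinear form $q$ on $K_1\otimes\Lambda^2V^\perp$ by
$$q(\omega\otimes\xi,\tilde\omega\otimes\tilde\xi)=Q\big(\langle F_\omega,\xi\rangle,\langle F_{\tilde\omega},\tilde\xi\rangle\big).$$
It is the pullback of $Q$ under a linear map, so $\operatorname{ind}q\le I$ by (Q1). For this form,
$$\tau(\omega)=Q(F_\omega),\qquad \beta(\omega)=Q_\wedge(F_\omega).$$
By (8), we can choose $j$ large and then $s$ small so that the hypotheses of Proposition 3 hold with $n=m$. Hence $\dim K_1\le c_mI$, as required.

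### Case B: $\Theta_{\omega_*}\equiv0$ for some nonzero $\omega_*\in\mathcal H$

We show that $\dim\mathcal H=1$ and $I\ge1$. We begin with two facts about symmetries.

**(i)** *Let $Z$ be a Euclidean Killing field with $\langle Z,V\rangle=0$ that is tangent to $\Sigma$ on a nonempty open set. Then $\omega(Z)=0$ for every $\omega\in\mathcal H$.*

By analyticity, $Z$ is tangent everywhere. It preserves the metric and $\mu$. The function $v=\omega(Z)$ satisfies $dv=\mathcal L_Z\omega$, so $\Delta_\mu v=Z(\operatorname{div}_\mu\omega)=0$. Also $|v|\le C(1+|x|)|\omega|$. By (3) and (4),
$$\tfrac14\|\eta_jv\|^2\le\|\nabla(\eta_jv)\|^2=\int v^2|\nabla\eta_j|^2\longrightarrow0.$$
Thus $v=0$.

**(ii)** *No nonzero constant vector $Z\perp V$ is tangent to $\Sigma$ on a nonempty open set.*

Otherwise $\mathcal L_Z\omega_*=0$ by (i), and the complete flow of $Z$ preserves the finite nonzero measure $|\omega_*|^2\mu$. The image of this measure under $\langle x,Z\rangle$ would be a finite, nonzero, translation-invariant measure on $\mathbb R$, which is impossible.

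**Proof that $\dim\mathcal H=1$.** The condition $\Theta_{\omega_*}=0$ means $V\wedge\nu\wedge\omega_*=0$, that is, $dz\wedge\omega_*=0$. The function $z$ is nonconstant, since $\Delta_\mu z=1$. Choose a small connected open set $O$ on which $dz$ and $\omega_*$ do not vanish and the level sets of $z$ are connected. As $\omega_*$ is closed and $\operatorname{div}_\mu\omega_*=0$, on $O$ we have
$$\omega_*=\psi(z)\,dz,\qquad \psi'(z)|\nabla z|^2+\psi(z)=0.\tag{9}$$
Since $\psi\ne0$, it follows that $|\nabla z|^2=1-H^2$ is a function of $z$ on $O$.

Suppose $H\equiv0$ on $O$. Then by analyticity $H\equiv0$ and $\omega_*=ce^{-z}dz$ on all of $\Sigma$. The flow of $Y=V$ preserves volume and translates $z$. Hence $\|\omega_*\|^2=c^2\int e^{-z}d\mathrm{vol}=\infty$, a contradiction.

We may therefore shrink $O$ so that it is a graph $z=h(y)$, with $Dh\ne0$. Then $|Dh|^2=H^{-2}-1$ is a function of $h$. The translator equation
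$$\Delta h=1+\frac{\langle D|Dh|^2,Dh\rangle}{2(1+|Dh|^2)}$$
shows that the Euclidean Laplacian $\Delta h$ is also a function of $h$. Thus $h$ is isoparametric.

By the local classification of Levi-Civita and Segre ([Se]; see also [CR, Chapter 3]), the regular level sets of an isoparametric function on Euclidean space are locally parallel hyperplanes, concentric spheres or coaxial spherical cylinders. In each case their tangent spaces are spanned by Killing fields of $V^\perp$ that annihilate $h$.

Extended independently of $z$, these fields satisfy the hypotheses of (i). So every $\omega\in\mathcal H$ satisfies $dz\wedge\omega=0$ on $O$, and hence has the form (9) there. The equation in (9) is a linear first-order ODE. By analyticity, $\dim\mathcal H=1$.

**Proof that $I\ge1$.** Suppose $I=0$. By Lemma 6(2), $\Psi_{\omega_*}/|\Psi_{\omega_*}|$ is constant on $O$. Since $\Theta_{\omega_*}=0$, this constant has the form $V\wedge e$. Thus $\nu\in\operatorname{span}(V,e)$ on $O$. As $m\ge2$, there is a nonzero constant vector orthogonal to $V$ and $e$. This contradicts (ii).

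Hence $\dim\mathcal H=1\le C_mI$, and Theorem 1 is proved. $\square$

## 6. Proof of Corollary 2

It is standard that a manifold with $r$ ends has $\dim H^1_c\ge r-1$, and that
$$\dim H^1_c(\bar\Sigma\setminus\{p_1,\dots,p_r\})=b_1(\bar\Sigma)+r-1.$$
So it suffices to know that $\dim H^1_c(\Sigma)\le\dim\mathcal H$. This inequality is in [IR2]; we include a proof for completeness.

**Ends have infinite weighted volume.** Let $U$ be an unbounded component of the complement of a compact smooth domain, and suppose that $\mu(U)<\infty$.

Let $w\in C^\infty(\Sigma)$ satisfy $\Delta_\mu w\ge0$ and $w\le C(1+\operatorname{dist}(o,\cdot))$ on $U$. Choose $c>\max_{\partial U}w$ and put $v=(w-c)_+\mathbf 1_U$. By (3) and (4),
$$\tfrac14\|\eta_jv\|^2\le\|\nabla(\eta_jv)\|^2\le\int v^2|\nabla\eta_j|^2\le C'\mu(U\setminus B_j)\longrightarrow0.$$
So $w$ is bounded above on $U$.

Applying this to $\pm y_i$ shows that $y$ is bounded on $U$. Since $\Delta_\mu|y|^2=2(m-|Y|^2)\ge2$, it then applies to $w=|y|^2-2z$. Thus $z$ is bounded below on $U$, and $\mathrm{vol}(U)<\infty$.

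However, $|H|\le1$, so the monotonicity formula gives a uniform positive lower bound for the volume of intrinsic unit balls. The set $U$ contains infinitely many disjoint such balls, a contradiction.

**The injection.** Let $\alpha$ be a closed compactly supported one-form. By (3), its orthogonal projection onto the $L^2(\mu)$-closure of $dC_c^\infty$ has the form $du$ with $u\in L^2(\mu)$. By elliptic regularity, $u$ is smooth and $\alpha-du\in\mathcal H$. This defines a linear map $H^1_c(\Sigma)\to\mathcal H$.

If $\alpha=du$, then $u$ is locally constant outside a compact set. Since $u\in L^2(\mu)$ and all ends have infinite measure, $u$ has compact support. So the map is injective. $\square$

**Remark (minimal hypersurfaces).** Let $\Sigma^m\to\mathbb R^{m+1}$ be complete, connected, two-sided and minimal. Take $\mu=\mathrm{vol}$, and let $V$ be the unit normal at one point. Then (Q1), (Q2) and Lemmas 5 and 6 hold with the same proofs, omitting the terms that come from the weight.

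In the notation of Case A, Proposition 3 applied to $F=\Theta$ gives $\dim K'\le c_mI$. The map $\omega\mapsto W_\omega=\langle\nu,V\rangle\omega-\langle\omega,V\rangle\nu$ is injective by analyticity, so $\dim K_0\le m\operatorname{Null}$. The space of $L^2$ harmonic one-forms on such a hypersurface therefore has dimension at most $C_m\operatorname{Ind}+m\operatorname{Null}$.
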